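\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\xreg}{X_{\rm reg}}
\newcommand{\Xnu}{X^{\nu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[KE metrics on stable varieties by the maximum principle]
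{K\"ahler-Einstein metrics on stable varieties\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A projective manifold with ample canonical bundle carries exactly one K\"ahler
metric with $\Ric\om=-\om$, by the theorem of Aubin \cite{Aub} and Yau
\cite{Yau}. Such manifolds degenerate to \emph{stable varieties}, which have
semi-log canonical singularities and ample canonical class. Berman and Guenancia
proved that the theorem survives this degeneration \cite[Theorem A]{BG}:

\begin{thma}
Let $X$ be a stable variety of dimension $n$. There is a unique K\"ahler metric
$\om$ on $\xreg$ such that
\[\Ric\om=-\om\qquad\text{and}\qquad\int_{\xreg}\om^n=c_1(K_X)^n.\]
It extends in a unique way to a positive current in $c_1(K_X)$, and this current
has finite energy.
\end{thma}

They deduced it from a statement about log smooth pairs, in which negative
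coefficients are allowed \cite[Theorem C]{BG}:

\begin{thmb}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and $D$ an $\R$-divisor
with simple normal crossing support and coefficients in $(-\infty,1]$. Assume
that $c_1(K_X+D)$ contains a smooth semipositive form and that $(K_X+D)^n>0$.
Then there is a unique closed positive current $\om\in c_1(K_X+D)$ which is
smooth on some dense Zariski open set $U$ and satisfies
\[\Ric\om=-\om+[D]\ \text{ weakly on }X,\qquad\int_U\om^n=(K_X+D)^n.\]
It is a K\"ahler metric on the ample locus of $K_X+D$ minus $\Supp D$, and it has
finite energy.
\end{thmb}

The purpose of this note is to derive both theorems directly from the smooth
Aubin-Yau theorem. Apart from the textbook second order estimates, the analysis
consists of three applications of the maximum principle, each at an interior
extremum of a smooth function, and one application of Stokes' formula. Every
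Monge-Amp\`ere measure in the proof is the top power of a smooth form.

The argument is organized around one explicit exhaustion function $\tau$ of $U$.
The function $-3n\log\tau$ is a subsolution of the obvious smooth approximations
of the equation, so their solutions satisfy
\[-3n\log\tau-C\le\vp_t\le C.\]
Since $\tau$ is much larger than $\log\tau$, any multiple of $-\tau$ lies far
below the potential near the boundary. A large multiple gives the Laplacian
estimate. A small multiple gives uniqueness. A multiple of size $R^{-1/2}$ shows
that $\{\tau<R\}$ carries all of the expected volume up to $O(R^{-1/2})$, which
yields the volume identity and the finiteness of the energy together.

\subsection*{Comparison with previous results}

\subsubsection*{The variational proof}
In \cite{BG} a weak solution is first found by maximizing a functional on the
finite energy class. A stability theorem for maximizers is then proved, and
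smoothness is obtained from the complete metrics of Kobayashi \cite{Kob} and
Tian-Yau \cite{TY}, using Yau's generalized maximum principle. None of these steps
occurs below. We keep the standard passage to a resolution, and we reprove in
Proposition \ref{prop:ext} an extension statement from \cite{BG}, by the mean
value argument that is credited there to Berndtsson. The other results of
\cite{BG}, such as the converse of Theorem A and the weak solutions in classes
that are merely big, are not our subject.

\subsubsection*{Proofs by a priori estimates}
The closest proof of Theorem A is due to Song \cite[\S 3]{Song}, and our
regularized equation is essentially his. He bounds its solutions by comparing them
with auxiliary Monge-Amp\`ere equations, which depend on two further parameters
and on the choice of an ample divisor. These are controlled by the $L^\infty$
estimate of Ko{\l}odziej \cite{Kol} in its degenerate form \cite{EGZ,Zha}. We need
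neither the auxiliary equations nor the $L^\infty$ estimate. On the other hand,
Song also shows that the potential is locally bounded off the non-klt locus, which
we do not recover. For a parabolic approach, see \cite{CGLS}.

\subsubsection*{Barriers}
Lower bounds of type $-\log(-\log|s|)$ are known, with better constants than ours
\cite{SSW,DGG,DFS,Tang}. In particular Datar, Fu and Song \cite[\S 2.2]{DFS}
obtain one by the maximum principle, for the Dirichlet problem near an isolated
log canonical singularity. Our lower bound is a compact and cruder version of
theirs, built on the Poincar\'e type forms of Carlson and Griffiths \cite{CG}. The
use of a K\"ahler current as a weight in the Laplacian estimate is Tsuji's trick
\cite{Tsu}, and similar weights are used throughout \cite{Song,DFS}. The inequality
we draw from Stokes' formula is the smooth case of the comparison principle of
Bedford and Taylor \cite{BT}. Our contribution is to show that these elementary
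devices, applied to a single function, prove the whole of Theorems A and B,
including the exact volume, the finite energy and the uniqueness.

\subsection*{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:prelim}: We fix notation and state the classical results that we
use.
\item \S\ref{sec:ke}: We translate the K\"ahler-Einstein condition into a
Monge-Amp\`ere equation, for pairs and then for stable varieties.
\item \S\ref{sec:smooth}: We construct $\tau$ and a smooth solution on $U$.
\item \S\ref{sec:vol}: We compute the volume of this solution, show that it is
the largest one, and conclude.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We set $\ddc=\frac{i}{2\pi}\partial\bar\partial$, $\Delta_\om=\tr_\om\ddc$ and
$\Ric\om=-\ddc\log\om^n$. In this section $(X,\om_0)$ is a compact connected
K\"ahler manifold of dimension $n$.

\subsection*{The smooth Monge-Amp\`ere equation}
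\begin{itemize}
\item[(A)] \emph{The Aubin-Yau theorem} \cite{Aub,Yau}. For every K\"ahler form
$\alpha$ and every smooth positive volume form $dV$, there is $u\in C^\infty(X)$
with $\alpha+\ddc u>0$ and $(\alpha+\ddc u)^n=e^u\,dV$.
\item[(B)] \emph{The Laplacian inequality} (\cite[p.~99]{Siu},
\cite[Lemma 2.2]{CGP}). There is $B\ge0$, depending only on $(X,\om_0)$, such
that every K\"ahler form $\om$ with $\om^n=e^g\om_0^n$ satisfies
\[\Delta_\om\log\tr_{\om_0}\om\ \ge\
\frac{\Delta_{\om_0}g}{\tr_{\om_0}\om}-B\tr_\om\om_0.\]
\item[(C)] \emph{The Evans-Krylov estimate} (see \cite{Wang}). Consider a family of
smooth strictly psh functions $u$ on a ball, such that $u$ and $\Delta u$ are
uniformly bounded and $\log\det(u_{j\bar k})$ is bounded in $C^1$. Then on any
smaller ball the family is bounded in $C^{2,\alpha}$ for some $\alpha>0$.
\end{itemize}

\subsection*{The ample locus}
Let $Z\subsetneq X$ be an analytic subset. We say that a quasi-psh function
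\emph{has its poles on $Z$} if it is smooth on $X\setminus Z$ and tends to
$-\infty$ along $Z$.
\begin{itemize}
\item[(D)] Such a function exists for every $Z$ \cite[Lemma 2.1]{DP}.
\item[(E)] If $\theta\ge0$ is a smooth closed $(1,1)$-form with $\int_X\theta^n>0$,
its class contains a K\"ahler current $\theta+\ddc\rho$ \cite[Theorem 2.12]{DP}.
One can choose $\rho$ with its poles on the complement of the ample locus of the
class \cite[Theorem 3.17]{Bou}.
\end{itemize}
These two facts are needed only for Theorem B. For Theorem A, logarithms of norms
of sections do the same job.

\subsection*{Plurisubharmonic functions}
\begin{itemize}
\item[(F)] On a normal complex space, a psh function defined off a nowhere dense
analytic set extends to a psh function if it is locally bounded above near that
set, or if the set has codimension at least two \cite{GR}.
\end{itemize}
Let $\theta$ be as in (E), and let $\vp$ be a $\theta$-psh function which is smooth
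on a dense Zariski open set $U$. The non-pluripolar Monge-Amp\`ere measure of $\vp$
is then $(\theta+\ddc\vp)^n|_U$ extended by zero. So $\vp$ has \emph{finite energy}
exactly when
\begin{equation}\label{eq:energy}
\int_U(\theta+\ddc\vp)^n=\int_X\theta^n\qquad\text{and}\qquad
\int_U|\vp|\,(\theta+\ddc\vp)^n<+\infty,
\end{equation}
see \cite[Proposition 2.11]{BEGZ}. The reader may take \eqref{eq:energy} as the
definition.

\section{Singular K\"ahler-Einstein metrics}\label{sec:ke}

\subsection{The equation on a pair}\label{ssec:pair}
Let $X$ and $D=\sum a_iD_i$ be as in Theorem B, with $X$ connected. Fix a smooth
form $\theta\ge0$ in $c_1(K_X+D)$ and put $V=\int_X\theta^n$. Let $s_i$ be a section
defining $D_i$. Give $\mathcal O(D_i)$ a smooth metric, with curvature $\Theta_i$,
scaled so that
\[\ell_i:=-\log|s_i|^2\ge1.\]
By the $\partial\bar\partial$-lemma there is a smooth volume form $dV$ such that
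$\theta=-\Ric(dV)+\sum a_i\Theta_i$. The measure
\[\mu:=\prod_i|s_i|^{-2a_i}\,dV\]
then satisfies $\ddc\log\mu=\theta-[D]$.

Let $\om=\theta+\ddc\psi$ be a closed positive current, smooth on a dense Zariski
open set. The weak equation $\Ric\om=-\om+[D]$ means that $\log(\om^n/dV)$, computed
on that set, is integrable on $X$, and that $\ddc\log\om^n=\om-[D]$ as currents.
Equivalently, $\log(\om^n/\mu)-\psi$ is integrable and $\ddc$-closed on $X$, that
is, constant. After adding a constant to $\psi$, the equation therefore reads
\begin{equation}\label{eq:MA}
(\theta+\ddc\psi)^n=e^{\psi}\mu .
\end{equation}

We also fix a K\"ahler form $\om_0$, an analytic set $Z\subsetneq X$, and a
quasi-psh function $\rho$ with its poles on $Z$, such that
\begin{equation}\label{eq:rho}
\theta+\ddc\rho\ge2\om_0\quad\text{on }X\setminus Z,\qquad\rho\le-3n.
\end{equation}
Such data exist by (E). We write $U:=X\setminus(Z\cup\Supp D)$. The next statement
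is proved in \S\S\ref{sec:smooth}--\ref{sec:vol}.

\begin{theo}\label{thm:main}
There is $\vp\in C^\infty(U)$, bounded above, such that $\om:=\theta+\ddc\vp$ is a
K\"ahler form on $U$ with $\om^n=e^\vp\mu$. Moreover:
\begin{enumerate}
\item[(i)] $\int_U\om^n=V$ and $\int_U|\vp|\,\om^n<+\infty$.
\item[(ii)] Let $W\subset U$ be a dense Zariski open subset of $X$. If
$\psi\in C^\infty(W)$ is bounded above, satisfies $\theta+\ddc\psi\ge0$ and solves
\eqref{eq:MA} on $W$, then $\psi\le\vp$ on $W$.
\end{enumerate}
\end{theo}

\subsection{The equation on a stable variety}\label{ssec:stable}
A stable variety is a reduced projective scheme $X$ of pure dimension $n$ which is
$S_2$ and Gorenstein in codimension one, such that $K_X$ is an ample $\Q$-line
bundle and $(\Xnu,C_\nu)$ is log canonical. Here $\nu:\Xnu\to X$ is the
normalization and $C_\nu$ is the conductor. The divisor $C_\nu$ is reduced, one has
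$\nu^*K_X=K_{\Xnu}+C_\nu$, and $\nu$ identifies $\Xnu_{\rm reg}\setminus C_\nu$ with
$\xreg$ (see \cite[Chapter 5]{Kollar}). As in \cite{BG}, a positive current in
$c_1(K_X)$ is the curvature of a singular metric on $K_X$ whose local weights become
psh on $\Xnu$. Its energy is computed on a resolution.

By Hironaka's theorem there is a resolution $\pi:Y\to\Xnu$, obtained by blowing up
centers disjoint from $\xreg$, such that $\Gamma:=Y\setminus\xreg$ is a simple
normal crossing divisor. Put $f=\nu\circ\pi$. Then $f^*K_X=K_Y+D$, where $D$ is
supported on $\Gamma$ and has coefficients at most $1$. We take $\theta=f^*\theta_X$,
where $m\theta_X$ is the Fubini-Study form of an embedding given by $|mK_X|$. Thus
$\theta\ge0$ and $\int_Y\theta^n=c_1(K_X)^n$.

Since $\nu^*K_X$ is ample and $\pi$ is a composition of blow-ups, $f^*K_X-E$ is ample
for some effective $\Q$-divisor $E$ supported on $\Gamma$. For a suitable metric on
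$E$ and a suitable $\om_0$, the function $\rho=\log|s_E|^2$ satisfies \eqref{eq:rho}
with $Z=\Supp E$. Each connected component of $Y$ is therefore in the setting of
\S\ref{ssec:pair}, and $U\supset\xreg$.

\begin{prop}\label{prop:ext}
Let $\om'$ be a K\"ahler metric of finite volume on $\xreg$ with $\Ric\om'=-\om'$.
Then $\psi:=\log(\om'^n/\mu)$ satisfies $\theta+\ddc\psi=\om'$, solves \eqref{eq:MA}
on $\xreg$, and is bounded above.
\end{prop}

\begin{proof}
The first two claims follow from $\ddc\log\mu=\theta$ on $\xreg$. For the third,
choose an analytic set $\Sigma\subset\Xnu$ of codimension at least two, off which
$\Xnu$ and $C_\nu$ are smooth and $\pi$ is an isomorphism. Let $g$ denote a smooth
local potential of $\nu^*\theta_X$, so that $u:=\psi+g$ is psh where it is defined.

Near a point of $C_\nu\setminus\Sigma$, take coordinates with $C_\nu=\{z_1=0\}$. There
$\mu$ is comparable to $|z_1|^{-2}d\lambda$, where $\lambda$ is Lebesgue measure. For
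$x\notin C_\nu$ close to that point, let $P$ be the polydisc with center $x$ and radii
$(|x_1|/2,r,\dots,r)$, where $r>0$ is small and fixed. It misses $C_\nu$, and
$|z_1|\le2|x_1|$ on it. The mean value inequality for the psh function $e^u$ gives
\[e^{u(x)}\le\frac{C}{|x_1|^2}\int_Pe^u\,d\lambda
\le4C\int_P\frac{e^u}{|z_1|^2}\,d\lambda\le C'\int_{\xreg}\om'^n,\]
with $C'$ independent of $x$. By (F), $u$ extends across $C_\nu\setminus\Sigma$ and
then across $\Sigma$. Hence $\psi$ extends to an upper semicontinuous function on the
compact space $\Xnu$, and so it is bounded above.
\end{proof}

\section{Construction of a smooth solution}\label{sec:smooth}

We work in the setting of \S\ref{ssec:pair}. The letters $c$ and $C$ denote positive
constants which may change from line to line. They never depend on the parameters
$t$, $R$ and $\ep$ introduced below.

\subsection{The barrier}
For a small $\delta>0$, define
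\[\tau:=-\rho+\delta\sum_i(\ell_i+\log\ell_i).\]
This function is smooth on $U$, integrable on $X$, and tends to $+\infty$ along
$X\setminus U$. It satisfies $\tau\ge3n$ and $\tau\ge\delta\sum\ell_i$.

\begin{lemm}\label{lem:tau}
If $\delta$ is small enough, then on $U$
\[\theta-\ddc\tau\ge\om_0\qquad\text{and}\qquad
(\theta-\ddc\tau)^n\ge\frac{c\,\om_0^n}{\tau^{2n}\prod_i|s_i|^2}.\]
\end{lemm}

\begin{proof}
Put $\gamma_i=\ell_i^{-2}\,d\ell_i\wedge d^c\ell_i\ge0$. On $U$ we have
$\ddc\ell_i=\Theta_i$ and $\ddc\log\ell_i=\ell_i^{-1}\Theta_i-\gamma_i$. Since
$\ell_i\ge1$, for small $\delta$ we get
\[\theta-\ddc\tau=\theta+\ddc\rho-\delta\sum(1+\ell_i^{-1})\Theta_i+\delta\sum\gamma_i
\ \ge\ \om_0+\delta\sum\gamma_i.\]

As $X$ is compact, it suffices to prove the second inequality near each $p\in X$.
Let $D_1,\dots,D_k$ be the components through $p$, with $0\le k\le n$. Choose
coordinates centered at $p$ in which $\ell_j=-\log|z_j|^2+h_j$ for $j\le k$, with $h_j$
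smooth. Then $\partial\ell_j=-z_j^{-1}(dz_j-z_j\partial h_j)$, and the smooth forms
$dz_j-z_j\partial h_j$ are linearly independent at $p$. So near $p$,
\[(\theta-\ddc\tau)^n\ge\delta^k\,\om_0^{n-k}\wedge\gamma_1\wedge\dots\wedge\gamma_k
\ge\frac{c\,\om_0^n}{\prod_{j\le k}\ell_j^2|z_j|^2}.\]
It remains to use $\ell_j\le\tau/\delta$ and the fact that the other $s_i$ do not
vanish at $p$.
\end{proof}

From now on $\delta$ is fixed.

\subsection{The regularized equation}
For $0<t\le1$, set
\[\mu_t:=\prod_i(|s_i|^2+t)^{-a_i}\,dV=e^{F_t}\om_0^n.\]
By (A) there is $\vp_t\in C^\infty(X)$ such that $\om_t:=\theta+t\om_0+\ddc\vp_t$ is
K\"ahler and
\begin{equation}\label{eq:reg}
\om_t^n=e^{\vp_t}\mu_t.
\end{equation}
We have $|s_i|^2\le|s_i|^2+t\le2$ and $a_i\le1$, so
\begin{equation}\label{eq:lc}
\mu_t\le C\prod_i|s_i|^{-2}\,\om_0^n.
\end{equation}
This is the only use of the condition $a_i\le1$. Differentiating twice gives the crude
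bound $|\Delta_{\om_0}\log(|s_i|^2+t)|\le C|s_i|^{-4}$. With $N:=2/\delta$, it follows
that
\begin{equation}\label{eq:crude}
e^{F_t}+|\Delta_{\om_0}F_t|\le C\prod_i|s_i|^{-4}\le Ce^{N\tau}\quad\text{on }U.
\end{equation}

\subsection{Uniform estimate}

\begin{prop}\label{prop:c0}
We have $-3n\log\tau-C\le\vp_t\le C$ on $U$.
\end{prop}

\begin{proof}
Since $\om_t>0$, we have $\Delta_{\om_0}\vp_t\ge-C$. Green's formula then gives
$\int_X(\sup\vp_t-\vp_t)\,\om_0^n\le C$. Fix a ball $O\Subset U$. On $O$ we have
$\mu_t\ge c\,\om_0^n$, whence
\[\int_O\vp_t\,\om_0^n\le\int_Oe^{\vp_t}\om_0^n\le C\int_X\om_t^n\le C.\]
Adding these two estimates gives $\sup\vp_t\int_O\om_0^n\le C$, which is the upper
bound.

For the lower bound, let $u:=-3n\log\tau$. Because $\theta\ge0$ and $\tau\ge3n$,
\[\theta+\ddc u\ge\Big(1-\frac{3n}{\tau}\Big)\theta+\frac{3n}{\tau}(\theta-\ddc\tau)
\ge\frac1\tau(\theta-\ddc\tau).\]
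Lemma \ref{lem:tau} and \eqref{eq:lc} give
$(\theta+\ddc u)^n\ge c\,\tau^{-3n}\mu_t=c\,e^u\mu_t$. The function $\vp_t-u$ tends to
$+\infty$ along $X\setminus U$, so it attains its minimum at a point of $U$. There
$\om_t\ge\theta+\ddc u>0$, and \eqref{eq:reg} yields $e^{\vp_t}\ge c\,e^u$. Thus
$\vp_t-u\ge\log c$ on all of $U$.
\end{proof}

\subsection{Laplacian estimate}

\begin{prop}\label{prop:c2}
With $A:=B+N+1$, we have $\tr_{\om_0}\om_t\le Ce^{A\tau}$ on $U$.
\end{prop}

\begin{proof}
Write $S=\tr_{\om_0}\om_t$ and $S'=\tr_{\om_t}\om_0$, and consider
\[H:=\log S-A(\vp_t+\tau).\]
By \eqref{eq:crude} and $\Delta_{\om_0}\vp_t\ge-C$, we have
$\Delta_{\om_0}(\vp_t+F_t)\ge-Ce^{N\tau}$. By Lemma \ref{lem:tau},
\[\Delta_{\om_t}(\vp_t+\tau)=n-\tr_{\om_t}(\theta-\ddc\tau+t\om_0)\le n-S'.\]
Since $A\ge B+1$, inequality (B) gives
\[\Delta_{\om_t}H\ge S'-An-Ce^{N\tau}/S.\]
For fixed $t$, the functions $\log S$ and $\vp_t$ are smooth on $X$. So $H$ tends to
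$-\infty$ along $X\setminus U$ and attains its maximum at some $x\in U$.

We claim that $S\le Ce^{N\tau}$ at $x$. We may assume that $S\ge e^{N\tau}$ at $x$.
Then $\Delta_{\om_t}H(x)\le0$ forces $S'(x)\le C$. The elementary inequality
$S\le(\om_t^n/\om_0^n)\,S'^{\,n-1}$, together with $\vp_t\le C$ and \eqref{eq:crude},
proves the claim.

By the lower bound in Proposition \ref{prop:c0}, and because $A\ge N+1$,
\[H(x)\le C-\tau(x)+3nA\log\tau(x)\le C.\]
Hence $S\le Ce^{A(\vp_t+\tau)}\le Ce^{A\tau}$ everywhere on $U$.
\end{proof}

On each compact subset of $U$, the functions $\vp_t$ and $\Delta_{\om_0}\vp_t$ are now
uniformly bounded, and $F_t$ is bounded in every $C^k$. Linear elliptic estimates bound
$\vp_t$ locally in $C^1$. Then (C) and the Schauder estimates for \eqref{eq:reg} bound
it locally in every $C^k$. Along some sequence $t\to0$, the $\vp_t$ therefore converge
in $C^\infty_{\rm loc}(U)$ to a function $\vp$. The form $\om=\theta+\ddc\vp$ is
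semipositive and satisfies $\om^n=e^\vp\mu$, so it is K\"ahler on $U$. Proposition
\ref{prop:c0} and Fatou's lemma give
\begin{equation}\label{eq:limit}
-3n\log\tau-C\le\vp\le C,\qquad
\int_U\om^n\le\lim_{t\to0}\int_X(\theta+t\om_0)^n=V.
\end{equation}

\section{Volume and uniqueness}\label{sec:vol}

\subsection{Volume and energy}

\begin{prop}\label{prop:vol}
For all large $R$, we have $\int_{\{\tau<R\}}\om^n\ge V-CR^{-1/2}$.
\end{prop}

\begin{proof}
By \eqref{eq:limit} there is $M\ge1$ with $|\vp|\le M\sqrt\tau$. For $R>16M^2$, put
\[\ep:=4M/\sqrt R<1,\qquad v:=\ep\,(R/2-\tau),\qquad\eta:=\theta+\ddc v.\]
Then $\eta=(1-\ep)\theta+\ep(\theta-\ddc\tau)\ge(1-\ep)\theta\ge0$.

Where $\tau\ge R$, we have $v\le-\ep\tau/2\le-2M\sqrt\tau$, so $v-\vp<0$. Where
$\tau\le R/4$, we have $v\ge M\sqrt R\ge2M\sqrt\tau$, so $v-\vp\ge1$. By Sard's theorem,
$v-\vp$ has a regular value $b\in(0,1)$. The set $\Omega:=\{v-\vp>b\}$ has smooth
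boundary, and
\[\{\tau\le R/4\}\subset\Omega\subset\{\tau<R\}\Subset U.\]
The form $T=\sum_{j=0}^{n-1}\om^j\wedge\eta^{n-1-j}$ is closed and positive, and
$r:=\vp-v+b$ is a defining function of $\Omega=\{r<0\}$. Stokes' formula gives
\[\int_\Omega(\om^n-\eta^n)=\int_\Omega\ddc r\wedge T
=\int_{\partial\Omega}d^cr\wedge T\ge0,\]
where the sign comes from $dr\wedge d^cr\wedge T\ge0$. Consequently
\[\int_{\{\tau<R\}}\om^n\ \ge\ (1-\ep)^n\int_{\{\tau\le R/4\}}\theta^n
\ \ge\ V-n\ep V-\frac4R\int_X\tau\,\theta^n.\]
The last integral is finite because $\tau\in L^1(X)$.
\end{proof}

Combined with \eqref{eq:limit}, this shows that $\int_U\om^n=V$ and that
$\int_{\{\tau\ge R\}}\om^n\le CR^{-1/2}$. Hence $\tau^{1/4}$ is integrable with respect
to $\om^n$. As $|\vp|\le C\tau^{1/4}$, part (i) of Theorem \ref{thm:main} follows.

\subsection{Maximality}
We now prove part (ii). Let $w\le0$ be a quasi-psh function with its poles on
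$X\setminus W$, scaled so that $\ddc w\ge-\om_0$. It exists by (D); if $X\setminus W$ is
a divisor $\Gamma$, a small multiple of $\log|s_\Gamma|^2$ will do. The function
$\sigma:=\tau-w$ tends to $+\infty$ along $X\setminus W$, and on $W$ it satisfies
\[\theta-\ddc\sigma\ge0,\qquad\vp\ge-3n\log\sigma-C.\]
In particular $\sigma+\vp\ge-C$. For $0<\ep<1$, consider
\[G:=(1-\ep)\psi-\ep\sigma-\vp=(1-\ep)(\psi-\vp)-\ep(\sigma+\vp).\]
Since $\psi$ is bounded above, $G\le C-\ep\sigma+3n\log\sigma$. So $G$ attains its
maximum at some $x\in W$. At that point
\[\om\ge(1-\ep)(\theta+\ddc\psi)+\ep(\theta-\ddc\sigma)\ge(1-\ep)(\theta+\ddc\psi)\ge0.\]
Taking $n$-th powers gives $e^{\vp(x)}\ge(1-\ep)^ne^{\psi(x)}$. It follows that
\[G\le G(x)\le-n\log(1-\ep)+C\ep\quad\text{on }W.\]
Letting $\ep\to0$ at a fixed point of $W$, we obtain $\psi\le\vp$. This completes the
proof of Theorem \ref{thm:main}.

\subsection{Proof of the main theorems}

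\begin{proof}[Proof of Theorem B]
By (E), we may take $Z$ to be the complement of the ample locus. The function $\vp$ of
Theorem \ref{thm:main} is bounded above, so it extends to a $\theta$-psh function on $X$
by (F). The current $\theta+\ddc\vp$ is K\"ahler on $U$ and solves the weak equation by
\S\ref{ssec:pair}. It has volume $V$ and finite energy by (i) and \eqref{eq:energy}.

Let $\theta+\ddc\psi$ be another solution, smooth on a dense Zariski open set $U'$, with
$\psi$ normalized to satisfy \eqref{eq:MA}. Being $\theta$-psh on $X$, the function
$\psi$ is bounded above. By (ii), $\psi\le\vp$ on $W=U\cap U'$. But
$\int_We^\psi\mu=V=\int_We^\vp\mu$, so $\psi=\vp$ on $W$. The two currents are therefore
equal.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{thm:main} to each component of the manifold $Y$ of
\S\ref{ssec:stable}. On $\xreg\subset U$, the form $\om$ is K\"ahler with
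$\Ric\om=-\om$, and its volume is $\int_Y\theta^n=c_1(K_X)^n$. Since $\vp$ is bounded
above, (F) extends it to a $\nu^*\theta_X$-psh function on $\Xnu$. Thus $\om$ extends to
a positive current in $c_1(K_X)$, which has finite energy by (i).

Let $\om'$ be another K\"ahler metric on $\xreg$ with $\Ric\om'=-\om'$ and the same
volume. By Proposition \ref{prop:ext} and (ii), its potential $\psi$ satisfies
$\psi\le\vp$. Equality of the volumes forces $\psi=\vp$, so $\om'=\om$.

Finally, let $\theta+\ddc\psi$ be the lift to $Y$ of any positive current in $c_1(K_X)$
that extends $\om$. Then $\ddc(\psi-\vp)$ is a difference of closed positive currents
and is supported on $\Gamma$. It therefore equals $\sum c_j[\Gamma_j]$, where $c_j$ is
the generic Lelong number of $\psi$ along the component $\Gamma_j$ minus that of $\vp$.
The latter vanishes by \eqref{eq:limit}, because $\tau\le C-C\log|s_\Gamma|^2$. So
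$\ddc(\psi-\vp)$ is positive and exact, hence zero.
\end{proof}

\begin{rema}
In \cite[\S 2]{BG}, K\"ahler-Einstein currents that are not assumed to be smooth
anywhere are also considered. Their potentials are the $\theta$-psh solutions $\psi$ of
\eqref{eq:MA}, in the non-pluripolar sense, with full mass. (On a stable variety, the
proof of Proposition \ref{prop:ext} applies to them unchanged.) There are no new
solutions of this kind, for the usual reason. The comparison principle for potentials of
full mass \cite[Corollary 2.3]{BEGZ} gives
$\int_{\{\vp<\psi\}}e^\psi\mu\le\int_{\{\vp<\psi\}}e^\vp\mu$. So $\psi\le\vp$ almost
everywhere, and equality of the masses gives $\psi=\vp$.
\end{rema}

\end{document}
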